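# Fisher Information and the Valence Electrons of Exact Neutral Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartree–Fock calculations for $Z\le54$ indicate that the momentum-space Fisher information $I_k$ of an atom behaves like a valence property. We prove that it is one, for the exact nonrelativistic ground state of every neutral atom. Up to universal factors, $I_k$ equals $1/Z$, and all but any prescribed fraction of it comes from a range of momenta occupied by a bounded number of electrons. The position-space information $I_r$ is of order $Z$ and comes from the innermost shells. Hence $ZI_k$ and the net information $I_rI_k$ are comparable to the squared atomic radius and to the inverse ionization energy, uniformly in $Z$.

## I. Introduction

Fisher information has often been used to describe electron densities in atoms [1–3]. Sen *et al.* [2] compared the net measure $I_rI_k$ with ionization potentials and polarizabilities. Chatzisavvas, Tserkis, Panos and Moustakidis [3] traced its periodicity to the factor $I_k$, which follows the radius, the inverse ionization energy and other valence properties for $Z\le54$. These findings are numerical and rest on Hartree–Fock wave functions.

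Rigorous results have not explained them. The Cramér–Rao and Stam inequalities [4] give $9/\langle k^2\rangle\le I_k\le4\langle r^2\rangle$. The lower bound is of order $Z^{-4/3}$, and the upper bound is at least of order $Z^{-2/3}$. Uncertainty relations bound $I_rI_k$ only from below [5]. The Thomas–Fermi limits of the position and momentum densities [6,7] control neither gradients nor the outer electrons. The radius and ionization energy are known to stay bounded, by Solovej's work in Hartree–Fock theory [8] and by the recent solution of the ionization conjecture [9,10].

Here we find the exact order of $I_k$ and $I_r$ for fully correlated ground states, and we identify the electrons responsible for each. The proof draws on several earlier ideas. Induction over length scales comes from [8], and measuring energy from the minimum over all particle numbers comes from [9]. Reducing correlations by reweighting a state is akin to correlation rounding [11]. Our trial state uses localization in Fock space [12]. Bounding densities by the energy above a Fermi sea goes back to [13], and bounding commutators by eigenvalue counts to [14].

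## II. Information Measures

In units $\hbar=2m=e=1$, the Hamiltonian of $N$ spin-$\frac12$ electrons is

$$H_N=\sum_{i=1}^N\Big(-\Delta_i-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}.$$

Let $E_N$ be the bottom of its spectrum and $E_*=\inf_NE_N$. The letters $c,C$ denote positive constants independent of $Z$ and of the state, and $f\asymp g$ means $cg\le f\le Cg$.

A $Z$-electron state has a one-particle density matrix $0\le\gamma\le1$, a density $\rho$, and a nonnegative kinetic energy density $T$. Its momentum density is $n(k)=(2\pi)^{-3}\langle e_k,\gamma e_k\rangle$, where $e_k=e^{ik\cdot x}$ and spins are summed. Both $\rho$ and $n$ have mass $Z$, so the measures of [3] are

$$I_r=\frac1Z\int\frac{|\nabla\rho|^2}{\rho},\qquad I_k=\frac1Z\int\frac{|\nabla n|^2}{n},\qquad I_T=I_rI_k,\qquad \mu_2=\frac1Z\int k^2n. \tag{1}$$

To see which region of the atom produces $I_k$, define for a real function $f(x)$

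$$J_f(k)=2(2\pi)^{-3}\,\mathrm{Im}\langle e_k,\gamma fe_k\rangle,\qquad \mathcal I(f)=\int\frac{J_f^2}{n}\,dk. \tag{2}$$

For vector-valued $f$ we sum over components. Then $\sqrt{\mathcal I}$ is a seminorm, and $ZI_k=\mathcal I(x)$ because $\nabla n=-J_x$. The Cauchy–Schwarz inequality gives

$$\frac{J_f^2}{n}\le\frac{4\langle fe_k,\gamma fe_k\rangle}{(2\pi)^3},\qquad \mathcal I(f)\le4\int f^2\rho,\qquad \frac{|\nabla\rho|^2}{\rho}\le4T. \tag{3}$$

We cut off with $\Theta_r(x)=\Theta(|x|/r)$. Here $\Theta$ increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$, and $\sqrt\Theta$, $\sqrt{1-\Theta}$, $\sqrt{\Theta'}$ are smooth.

Besides the Hardy, Sobolev, Lieb–Thirring (LT) and Cwikel–Lieb–Rozenblum (CLR) inequalities, we use four known results. Throughout, $\Gamma$ denotes a one-particle density matrix with $0\le\Gamma\le1$.

**(a) Ionization bounds** [9; 10, Sec. 2]. Let $\mathrm{IE}=E_{Z-1}-E_Z$, and let $R$ be the radius outside which a neutral ground state has half an electron. Then $\mathrm{IE}\asymp1$, $R\asymp1$ and $E_Z\le E_*+C$.

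**(b) Thomas–Fermi theory** [6,15]. Put $\Pi(t)=\frac2{15\pi^2}t_+^{5/2}$. The neutral Thomas–Fermi potential and density satisfy $\phi=Z/|x|-|x|^{-1}*\rho^{\rm TF}$ and $\rho^{\rm TF}=\Pi'(\phi)$. With $r=|x|$, the function $r\phi$ decreases and $|\partial^\alpha\phi|\le C_\alpha\phi\,r^{-|\alpha|}$. Moreover $r^4\phi\to81\pi^2$ as $Z^{1/3}r\to\infty$, and

$$\phi\asymp\min(Z/r,\,r^{-4}),\qquad \varepsilon(r):=\frac1{r\sqrt\phi}\asymp\max\big((Zr)^{-1/2},\,r\big). \tag{4}$$

**(c) Local semiclassics** [15, Theorem 12 and Lemma 14]. For $\chi\in C^7$ supported in a fixed ball and $V\in C^3$,

$$\inf_\Gamma\mathrm{Tr}\big[(-\varepsilon^2\Delta-V)\chi\Gamma\chi\big]=-\varepsilon^{-3}\Big[\int\chi^2\,\Pi(V)+O(\varepsilon^{6/5})\Big].$$

An explicit $\Gamma$ attains this accuracy and has density $\varepsilon^{-3}[\Pi'(V)+O(\varepsilon^{9/10})]$ on the ball. The constants depend only on these norms of $\chi$ and $V$.

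**(d) Functional calculus** [16, Ch. 8]. Let $V$ be bounded with all derivatives, and let $F\in C_c^\infty(\mathbb R)$. Then $F(-\varepsilon^2\Delta-V)$ has semiclassical symbol $F(\xi^2-V)$, up to an error that is $O(\varepsilon(1+|\xi|)^{-m})$ with all derivatives, for every $m$.

## III. Results and Discussion

**Theorem.** *For every integer $Z\ge1$ and every ground state of $H_Z$, pure or mixed,*

$$I_k\asymp Z^{-1},\qquad I_r\asymp Z. \tag{5}$$

*For $0<r\le1$ and $K\ge1$,*

$$\mathcal I\big(x(1-\Theta_r)\big)\le Cr^{1/25},\qquad \int_{|k|>K}\frac{|\nabla n|^2}n\le CK^{-1/100},\qquad \int_{|k|<K}n\le CK^{3/2}. \tag{6}$$

*For $1\le K\le Z$,*

$$\int_{|x|>K/Z}\frac{|\nabla\rho|^2}{\rho}\le CZ^2K^{-1/50}. \tag{7}$$

Mixed states include the spherical averages used in [3]. By (5) and (a),

$$ZI_k\asymp I_T\asymp R^2\asymp\frac1{\mathrm{IE}}.$$

Estimate (6) explains why $I_k$ senses the outer shell. A ball of small fixed radius $r$ holds all but $O(r^{-3})$ of the electrons, yet omitting it changes $\sqrt{ZI_k}$ by only $O(r^{1/50})$. Likewise, for large fixed $K$, nearly all of $I_k$ comes from the boundedly many electrons with $|k|<K$. In contrast, (7) shows that the valence region supplies a vanishing fraction of $I_r$.

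The virial theorem and $E_Z\asymp-Z^{7/3}$ give $\mu_2\asymp Z^{4/3}$. So the log–log relation that [3] observed for individual orbitals has a counterpart for the whole atom:

$$\ln\mu_2=-\tfrac43\ln I_k+O(1).$$

We now prove the theorem. For bounded $Z$ it follows from (3) and Hardy's inequality, since ground eigenspaces are finite-dimensional and decay exponentially. We therefore take $Z$ large. It also suffices to treat pure states. The upper bounds concern convex functions of $\gamma$, and the lower bounds will follow from bounds on the linear functionals $\int n/k^2$ and $\int\rho/|x|^2$.

### A. A local energy estimate

Let $h=-\Delta-\phi$. For any normalized $Z$-electron state $\Psi$ of finite energy, define

$$D=\langle H_Z\rangle-E_*,\qquad u=|x|^{-1}*(\rho-\rho^{\rm TF}),\qquad X(\chi)=\mathrm{Tr}(h\chi\gamma\chi)-\inf_\Gamma\mathrm{Tr}(h\chi\Gamma\chi).$$

Both $D$ and $X$ are nonnegative, and LT gives $\int T\le2D+CZ^{7/3}$. If $\eta^2$ is a sum or integral of squares $\chi^2$, the usual localization formula reads

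$$\sum\mathrm{Tr}(h\chi\Gamma\chi)-\mathrm{Tr}(h\eta\Gamma\eta)=\int\Big(\sum|\nabla\chi|^2-|\nabla\eta|^2\Big)\rho_\Gamma\ge0. \tag{8}$$

Set $a=Z^{-2/3}$, $\chi_r^2=-r\partial_r\Theta_r$, $\chi_{\rm in}^2=1-\Theta_a$ and $\chi_{\rm out}^2=\Theta_1$. We write

$$\sum_\chi F(\chi)=F(\chi_{\rm in})+\int_a^1F(\chi_r)\frac{dr}r+F(\chi_{\rm out}),\qquad\text{so that }\sum_\chi\chi^2=1.$$

Fix $M\ge1$ so that $r^2\sqrt\phi\ge8.97\pi$ for $r\ge r_0:=MZ^{-1/3}$. Let $r_j=2^jr_0$, and let $\tau\le\frac12$ be one of these radii. With $\beta=3.02$, introduce the weights

$$w(r)=\min\Big\{1,\Big(\frac{\max(r,r_0)}\tau\Big)^{2\beta}\Big\},\qquad W=\sum_\chi w_\chi\chi^2.$$

Here $w_\chi$ equals $w(a)$, $w(r)$ and $1$ for the three kinds of cutoff. An integration by parts gives

$$x\cdot\nabla W=2\beta W_1,\qquad W_1:=\int_{r_0}^\tau w\chi_r^2\,\frac{dr}r\le W. \tag{9}$$

Put $\|u\|_W^2=\int W|\nabla u|^2$. Since $W$ is radially nondecreasing, $\int Wu^2/|x|^2\le4\|u\|_W^2$. It follows that $\|\nabla(\sqrt Wu)\|_2\asymp\|u\|_W$ and, for $g\in C_c^\infty$,

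$$\Big|\int g\,\Delta u\Big|\le2\|u\|_W\Big(\int\frac{|x|^2|\Delta g|^2}W\Big)^{1/2}. \tag{10}$$

**Proposition.** *There are constants $A$ and $\tau_0>0$ such that, for every $\Psi$ and every $\tau=r_j\le\tau_0$,*

$$Y_\tau:=\sum_\chi w_\chi X(\chi)+\|u\|_W^2\le A(1+\tau^{0.1})D+A\tau^{-5.9}. \tag{11}$$

*Proof.* We choose $A$ large and then $\tau_0$ small. The constants $C$ below depend on neither. Suppose that $\tau$ is the smallest radius at which (11) fails, and set $\mathcal F=Y_\tau-A(1+\tau^{0.1})D$.

*Step 1: a nearly extremal state.* If $\tau>r_0$, then $Y_\tau\le Y_{\tau/2}$, so (11) at $\tau/2$ gives $\mathcal F\le-cA\tau^{0.1}D+CA\tau^{-5.9}$. Thus $\mathcal F$ is bounded above, and $\mathcal F>0$ implies

$$D\le C\tau^{-6},\qquad Y_\tau\le CA\tau^{-6}. \tag{12}$$

If $\tau=r_0$, then $W=1$, and the Hardy, Sobolev and LT inequalities give $Y_\tau\le C(D+Z^{7/3})$. For large $A$, the function $\mathcal F$ is again bounded above. In both cases $\mathcal F>0$ implies $D+Y_\tau\le C\tau^{-7}$.

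Choose $\Psi$ with

$$\mathcal F(\Psi)>A\tau^{-5.9},\qquad \mathcal F(\Psi)\ge\sup\mathcal F-(4Z)^{-2}. \tag{13}$$

For $r\le\tau$ this state satisfies

$$\int_{|x|>r}(T+\rho^{5/3})\le Cr^{-7},\qquad\int_{|x|>r}\rho\le Cr^{-3}. \tag{14}$$

For $r\le2r_0$ these follow from $\int T\le CZ^{7/3}$ and $\int\rho=Z$. For $r_0\le r\le\tau$, formula (8) gives $\mathrm{Tr}(h\sqrt{\Theta_r}\gamma\sqrt{\Theta_r})\le Y_\tau/w(r)\le Cr^{-7}$. Since $\int_{|x|>r}\phi^{5/2}\le Cr^{-7}$, LT yields the first bound at radius $2r$. The second follows from neutrality and (10) with $g=1-\Theta_r$.

*Step 2: covariances.* Let $\mathbb E$ denote expectation in $|\Psi|^2$, and put $\nu=\sum_i\delta_{x_i}-\rho$. For a bounded real Lipschitz function $f$, consider the normalized states

$$\Psi_\pm=(1\pm b\,\nu(f))^{1/2}\Psi,\qquad b=(4Z\|f\|_\infty)^{-1}.$$

Their potentials are $u\pm bu_f$, where $-\int g\,\Delta u_f=4\pi\,\mathbb E[\nu(f)\nu(g)]$.

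Average over the two signs. The localization formula in configuration space shows that $D$ rises by at most $\frac13b^2\int|\nabla f|^2\rho$ and that no $X(\chi)$ decreases. The term $\|u\|_W^2$ rises by $b^2\|u_f\|_W^2$. Therefore (13) gives $\|u_f\|_W^2\le A\int|\nabla f|^2\rho+\|f\|_\infty^2$, and by (10)

$$|\mathbb E[\nu(f)\nu(g)]|^2\le C\Big(A\int|\nabla f|^2\rho+\|f\|_\infty^2\Big)\int\frac{|x|^2|\Delta g|^2}W. \tag{15}$$

*Step 3: the correlation energy.* Let $\rho_2$ be the density of ordered pairs and $\Xi=\rho_2-\rho\otimes\rho$. For $0<t\le\frac12$ put $U(x,y)=W(x)+W(y)-tW(x)W(y)$. We claim that

$$\mathcal C:=\frac12\iint\frac{U\,\Xi}{|x-y|}\ge-C\tau^{-21/4}-C\sqrt A\,\tau^{-3}. \tag{16}$$

For a bounded continuous kernel $k$ we have

$$\iint k\,\Xi=\mathbb E\iint k\,d\nu\,d\nu-\int k(x,x)\rho. \tag{17}$$

Let $\psi_0^2=1-\Theta_{r_0}$ and $\psi_j^2=\Theta_{r_{j-1}}-\Theta_{r_j}$. Let $N_j$ and $T_j$ be the integrals of $\rho$ and $\rho^{5/3}$ over $\operatorname{supp}\psi_j$. Put

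$$w_j=w(r_j),\qquad G_j=\sqrt{w_j/r_j}\,\big(1+\sqrt{AN_j}/r_j\big),\qquad S(x,y)=\sum_j\psi_j(x)\psi_j(y).$$

Take a smooth $\vartheta$ that vanishes on $[0,\frac12]$ and equals $1$ near $1$. Split $U/|x-y|$ into a near part with the factor $\vartheta(S)=\sum_j\psi_j(x)\psi_j(y)\,\vartheta(S)/S$ and a far part with the factor $1-\vartheta(S)$.

With lengths measured in units of $r_j$, the $j$th near term is

$$\frac{w_j}{r_j}\,f(x)f(y)\Big[\frac1{|x-y|}+k(x,y)\Big],\qquad f(x)=\psi_j(x)\sqrt{U(x,x)/w_j}.$$

We may take $k$ compactly supported. The function $|x-y|k$ is symmetric, smooth uniformly in $j$, and zero on the diagonal, so it vanishes there to second order. Hence $|\hat k(p,q)|\le C(1+|p+q|)^{-10}(1+|p|)^{-4}$. By Schur's test, the quadratic form of $k$ on $f\nu$ is bounded in modulus by $C\int(1+q^2)^{-2}|\widehat{f\nu}(q)|^2dq$.

The bounded kernel $(1-e^{-m|z|})/|z|$ has Fourier transform $4\pi m^2/[q^2(q^2+m^2)]$. For a large fixed $m$, its sum with $k$ therefore has quadratic form at least $-C\int_{|q|<m}|\widehat{f\nu}|^2dq$. By (15) and (17), this sum contributes at least $-C(G_j+w_jN_j/r_j)$.

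What remains of the near term is

$$\frac{e^{-m|z|}}{|z|}=\frac1{\sqrt{4\pi}}\int_0^\infty s^{-3/2}e^{-m^2s}e^{-z^2/4s}\,ds.$$

The integral of $f(x)f(y)e^{-(x-y)^2/4s}$ against $\Xi$ is at least $-CN_j$, by (17). It is also at least $-Cs^{6/5}\|f^2\rho\|_{5/3}^2$, by $\rho_2\ge0$ and Young's inequality. Integrating the better of the two bounds over $s$ and restoring units gives a contribution of at least $-Cw_jN_j^{7/12}T_j^{1/2}$.

The far part vanishes near the diagonal. By symmetry we may decompose it using the factors $\psi_j^2(x)[\psi_j^2(y)+2\sum_{i<j}\psi_i^2(y)]$. A Fourier series in $x$ writes the $j$th piece as

$$\sum_{p\in\mathbb Z^3}\psi_j(x)e^{ip\cdot x/r_j}g_p(y),\qquad |\Delta g_p(y)|\le\frac{C\,W(y)}{(1+|p|)^6\,r_j|y|^2},$$

with $g_p$ supported in $|y|\le2r_j$. The bound follows by scaling when $j\le1$ or $|y|\ge r_j/8$. Otherwise the cutoffs are constant in $y$ and $1/|x-y|$ is harmonic, so at least one derivative falls on $W(y)$, which gives the same bound. Consequently $\int|y|^2|\Delta g_p|^2/W\le C(1+|p|)^{-12}w_j/r_j$. By (15), the $j$th piece is $O(G_j)$.

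Altogether,

$$\mathcal C\ge-C\sum_j\big(w_jN_j^{7/12}T_j^{1/2}+w_jN_j/r_j+G_j\big).$$

For $r_j\le\tau$, insert (14) and sum the geometric series. For $G_j$ this uses $\beta>3$. For $r_j>\tau$, use Cauchy–Schwarz with $\sum N_j\le C\tau^{-3}$ and $\sum T_j\le C\tau^{-7}$. This proves (16).

*Step 4: a trial state.* For $r_0<r<\tau$, let $\lambda_{\chi_r}$ be the mollification of $u$ at length $\kappa r$, where $\kappa$ is a small constant. For all other cutoffs put $\lambda_\chi=0$. By (12), on $\operatorname{supp}\chi_r$,

$$r^{|\alpha|}|\partial^\alpha\lambda_{\chi_r}|\le C_\kappa\Big(\frac{Y_\tau}{r\,w(r)}\Big)^{1/2}\le C_\kappa\sqrt{A\tau_0}\;\phi\le10^{-3}\phi\qquad(|\alpha|\le3).$$

For each annular cutoff, let $\Gamma_\chi$ be the density matrix given by (c), after rescaling, for the potential $\phi-\lambda_\chi$. Take $\Gamma_{\rm out}=0$, which misses the infimum in $X(\chi_{\rm out})$ by at most $C$. Take $\Gamma_{\rm in}$ with nonpositive energy within $1$ of the infimum in $X(\chi_{\rm in})$.

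Define $\Gamma$ by $\sqrt W\Gamma\sqrt W=\sum_\chi w_\chi\chi\Gamma_\chi\chi$. Then $0\le\Gamma\le1$. Let $\sigma$ be its density.

Form the product of $\Psi$ with the gauge-invariant quasi-free state of $\Gamma$ on a second Fock space. Let $\mathsf a,\mathsf a'$ be the two field operators, and put $\theta=\sqrt{1-tW}$. The field $\theta\mathsf a+\sqrt{tW}\mathsf a'$ obeys the anticommutation relations. Restricting the product state to this field gives a mixture of states with various particle numbers, so its energy is at least $E_*$.

The new density matrix is $\gamma'=\theta\gamma\theta+t\sqrt W\Gamma\sqrt W$, with density $\rho'=\rho+tW(\sigma-\rho)$. The new pair density is $\rho'\otimes\rho'+\theta(x)^2\theta(y)^2\,\Xi$ minus exchange terms $\gamma_1(x,y)\gamma_2(y,x)$ with $\gamma_1,\gamma_2\ge0$. These terms have nonnegative Coulomb energy, because $\mathrm{Tr}(\gamma_1e^{iq\cdot x}\gamma_2e^{-iq\cdot x})\ge0$. Dropping them, using (8) and dividing by $t$, we obtain

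$$\sum_\chi w_\chi\mathrm{Tr}\big[(h+u)\chi(\gamma-\Gamma_\chi)\chi\big]\le\frac Dt-\mathcal C+\frac t2\|W(\sigma-\rho)\|_{\rm C}^2+C\int_{|x|>a}\frac{W\rho}{|x|^2}, \tag{18}$$

where $\|f\|_{\rm C}^2=\iint f(x)f(y)/|x-y|$. By (14) and Hölder's inequality, the last term is at most $Cw_0Z^{7/5}a^{-4/5}+C\tau^{-5}\le C\tau^{-5.8}$.

*Step 5: coercivity.* The energy error in (c) at radius $r$ is at most $C\mathcal R(r)$, where

$$\mathcal R(r)=r^{-2}\varepsilon(r)^{-3.8}\asymp\min(Z^{1.9}r^{-0.1},\,r^{-5.8}).$$

Since $Z^{1.9}a^{-0.1}\asymp r_0^{-5.9}$, we have $\int_a^1w\mathcal R\,dr/r\le C\tau^{-5.9}$.

Write $\rho^{\rm TF}+\varrho_\chi$ for the density of $\Gamma_\chi$. Apply (c) to $\phi$ and to $\phi-\lambda_\chi$. Up to $C\tau^{-5.9}$, the left side of (18) is then at least

$$\sum_\chi w_\chi X(\chi)+\int Wu(\rho-\rho^{\rm TF})+\sum_\chi w_\chi\int\chi^2\Big\{\big[\Pi(\phi-\lambda_\chi)-\Pi(\phi)+\lambda_\chi\Pi'(\phi)\big]+(\lambda_\chi-u)\varrho_\chi\Big\}. \tag{19}$$

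On the annuli, $|\varrho_\chi|\le C|\lambda_\chi|/|x|^2+C\varepsilon^{0.9}\rho^{\rm TF}$ and $\int\chi_r^2|x|^2(\varepsilon^{0.9}\rho^{\rm TF})^2\le C\mathcal R(r)$. For the two end cutoffs, $w_\chi\|\chi^2\varrho_\chi\|_{6/5}^2\le C\tau^{-5}$. Indeed, LT and Hölder's inequality bound the squared norm for the inner one by $CZ^3a^2$. Mollification gives

$$\int_{r_0}^\tau w\int\chi_r^2\frac{(\lambda_{\chi_r}-u)^2}{|x|^2}\,dx\,\frac{dr}r\le C\kappa^2\|u\|_W^2. \tag{20}$$

By the Hardy and Sobolev inequalities, the $\varrho_\chi$ terms in (19) are thus $O(\kappa\|u\|_W^2+\tau^{-2.95}\|u\|_W)$. The same bounds, together with $-\Delta u=4\pi(\rho-\rho^{\rm TF})$, give $\|W(\sigma-\rho)\|_{\rm C}^2\le C(\|u\|_W^2+\tau^{-5.9})$.

Since $\Pi''(\phi)=\sqrt\phi/(2\pi^2)$, the square bracket in (19) is at least $8.95\,\lambda_\chi^2/(4\pi|x|^2)$. By (20) we may replace $\lambda_\chi$ here by $u$ for $r_0<r<\tau$, at a cost $C\kappa\|u\|_W^2$. Integrate the second term of (19) by parts. The two terms together give

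$$\frac1{4\pi}\int\Big(|\nabla(\sqrt Wu)|^2-|\nabla\sqrt W|^2u^2+8.95\,\frac{W_1u^2}{|x|^2}\Big).$$

By (9), $|\nabla\sqrt W|^2\le\beta^2W_1/|x|^2$. Because $\beta^2-8.95<\frac14$, Hardy's inequality bounds the last display below by $c\|u\|_W^2$.

Now fix $\kappa$ and $t$ small. Then (16), (18) and (19) give

$$Y_\tau\le C(D+\tau^{-5.9})+C\sqrt A\,\tau^{-3}.$$

For large $A$ this contradicts (13). ∎

From now on $\Psi$ is a ground state, and constants may depend on $A$ and $\tau_0$. By (a), $D\le C$. Hence $Y_\tau\le C\tau^{-5.9}$, and the argument of Step 1 gives (14) for all $r\le1$.

### B. The far tail

We next show that

$$\int_{|x|>1}|x|^2(\rho+T)\le C. \tag{21}$$

For $|z|\ge3$ consider the harmonic function

$$\Phi(z)=\frac Z{|z|}-\sum_i\frac{1-\Theta_1(x_i)}{|z-x_i|}.$$

By (10) and the Proposition with $\tau\asymp\tau_0$, its expectation at $|z|=3$ is at most $C(1+D)$ in every state. Apply this to $G\Psi$, where $G^2=\sum_i\psi(x_i)^2$ and $\psi$ is bounded and Lipschitz. Since $\Psi$ is an eigenfunction, $\langle G\Psi,(H_Z-E_Z)G\Psi\rangle=\mathbb E|\nabla G|^2$. Thus

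$$\mathbb E[G^2\Phi(z)]\le C\int(\psi^2+|\nabla\psi|^2)\rho.$$

Let $g$ be bounded, Lipschitz and supported in $|x|\ge b\ge4$. The exterior Poisson kernel $\mathcal K(x,z)=(|x|^2-9)/(12\pi|x-z|^3)$ satisfies $\mathcal K+|\nabla_x\sqrt{\mathcal K}|^2\le C/b$ there. Taking $\psi=g\sqrt{\mathcal K}$ and integrating over $|z|=3$ gives

$$\mathbb E\sum_ig(x_i)^2\Phi(x_i)\le\frac Cb\int(g^2+|\nabla g|^2)\rho.$$

Where $|x_i|\ge b$, we have $H_Z\ge E_{Z-1}-\Delta_i-\Phi(x_i)$ on functions antisymmetric in the other variables. Testing on $g(x_i)\Psi$ and summing over $i$ yields

$$\mathrm{Tr}(-\Delta\,g\gamma g)+\Big(\mathrm{IE}-\frac Cb\Big)\int g^2\rho\le C\int|\nabla g|^2\rho.$$

By (a) we can fix a universal $b$ with $C/b\le\mathrm{IE}/2$. Take $g=\min(|x|,l)\,\Theta_b$, let $l\to\infty$, and use (14). This proves (21).

### C. Comparison with a Fermi sea

Fix a radius $s$ with $L_1/Z\le s\le1/L_1$. The constant $L_1$ is large and is chosen last, so that $\varepsilon=\varepsilon(s)$ is small. In the variable $y=x/s$ and the energy unit $\phi(s)$, the operator $h$ becomes $p^2-V$, where $p=-i\varepsilon\nabla$ and $V(y)=\phi(sy)/\phi(s)$.

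Choose a constant $\Lambda$ with $V\le\Lambda^2-1$ for $|y|\ge\frac12$, and put $L=4(\Lambda^2+1)$. By (b), $V\ge\Lambda^2+1$ for $|y|\le4/L$. In the variable $y$, let $\eta^2=\Theta_{1/L}-\Theta_2$ and $\bar\eta^2=1-\eta^2$. On $\operatorname{supp}\eta$ we have $|\nabla V|\ge c$.

Outside $\operatorname{supp}\eta$, modify $V$ so that it has uniformly bounded derivatives and equals $-1$ outside a fixed ball. Call the resulting operator $\tilde h$, and let $P$ be its negative spectral projection. By CLR, $\mathrm{Tr}P\le C\varepsilon^{-3}$. We claim that, in the original units,

$$\mathrm{Tr}[h\,\eta(\gamma-P)\eta]\le Cs^{-2}\varepsilon^{-3.9}. \tag{22}$$

By (4), $s^{-2}\varepsilon^{-3.9}\ge c\max(s,r_0)^{-5.9}$. If $s\ge La$, formula (8) bounds the left side of (22) by $\int_{s/L}^{2s}X(\chi_r)\,dr/r+Cs^{-2}\mathrm{Tr}P$. The Proposition with $\tau\asymp\max(s,r_0)$ then proves the claim.

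For $s<La$ we use a global bound. If $\mathrm{Tr}(h\Gamma)\le0$, then LT gives $\int\rho_\Gamma^{5/3}\le CZ^{7/3}$. So (8) implies

$$X(1)\le Y_{r_0}+CZ^{7/5}a^{-4/5}\le Cr_0^{-5.9}\le CZ^2.$$

For any smooth pair with $\zeta^2+\bar\zeta^2=1$, comparing $\gamma$ with $\bar\zeta\gamma\bar\zeta+\zeta\Gamma\zeta$ gives

$$\mathrm{Tr}[h\,\zeta(\gamma-\Gamma)\zeta]\le X(1)+\int(|\nabla\zeta|^2+|\nabla\bar\zeta|^2)\rho. \tag{23}$$

Take $\zeta^2=1-\Theta_r$ and $\Gamma=0$, and write $N(r)=\int_{|x|<r}\rho$. For $r\ge1/Z$, LT and Hölder's inequality give

$$N(r)^{5/3}+r^2\int_{|x|<r}T\le C(Zr)^{5/2}+CN(2r).$$

The finite number $b=\sup_{r\ge1/Z}N(r)(Zr)^{-3/2}$ thus obeys $b^{5/3}\le C+Cb$. Hence

$$N(r)\le C(Zr)^{3/2},\qquad\int_{|x|<r}T\le CZ^{5/2}r^{1/2}\qquad(r\ge1/Z). \tag{24}$$

Now (23) with $\zeta=\eta$ and $\Gamma=P$ proves (22) for $s<La$ as well.

We return to the scaled units. Since $\tilde h$ does not act on spin, we replace $\gamma$ by its spin average. Define

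$$\omega=\varepsilon^{11/20},\qquad\Omega=|\tilde h|+\omega,\qquad\|O\|_*^2=\varepsilon^3\,\mathrm{Tr}\,O^*O,$$

$$\tilde\gamma=\eta\gamma\eta+\bar\eta P\bar\eta,\qquad Q=\tilde\gamma-P,\qquad B=\gamma\eta-\eta P.$$

With $\tilde h_\pm\ge0$ the positive and negative parts of $\tilde h$, (8) and (22) give

$$\mathrm{Tr}(\tilde h_+\tilde\gamma)+\mathrm{Tr}\big(\tilde h_-(1-\tilde\gamma)\big)=\mathrm{Tr}(\tilde hQ)\le C\varepsilon^{-3}\omega^2. \tag{25}$$

Now let $e_\xi=e^{i\xi\cdot y/\varepsilon}$ and $d_y=\varepsilon^{3/2}\delta_y$. Then $\int\|Oe_\xi\|^2d\xi=(2\pi)^3\|O\|_*^2$ and $\int\|Od_y\|^2dy=\|O\|_*^2$. Write $\mathcal A=\{\frac12\le|y|\le2\}$.

**Lemma.** *Let $O$ be $Q$, $B$ or $[P,f]$, where $f$ is a fixed real $C_c^\infty$ function of position or of $p$. It may be multiplied on the left by any operator of norm at most one. For fixed $g\in C_c^\infty$,*

$$\int_{|\xi|\le\Lambda}|\langle e_\xi,O\,g\,e_\xi\rangle|^2d\xi\le C\varepsilon^{26/25},\qquad\int_{\mathcal A}|\langle d_y,O\,g(p)\,d_y\rangle|^2dy\le C\varepsilon^{26/25},$$

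*provided in the first case that $\operatorname{supp}g\subset\operatorname{supp}\eta$.*

*Proof.* By (c) and (8), for $|\mu|\le\frac12$,

$$\Sigma(\mu):=\mathrm{Tr}(\tilde h-\mu)_-=\tfrac12\varepsilon^{-3}\Big[\int\Pi(V+\mu)+O(\varepsilon^{6/5})\Big].$$

The number of eigenvalues in $[-\omega,\omega]$ is at most $[\Sigma(2\omega)-\Sigma(\omega)-\Sigma(-\omega)+\Sigma(-2\omega)]/\omega$. Since $\Pi\in C^2$ and $\varepsilon^{6/5}\le\omega^2$, this is $O(\varepsilon^{-3}\omega)$. Therefore

$$\|O\Omega^{1/2}\|_*^2\le2\|O|\tilde h|^{1/2}\|_*^2+C\omega^2\|O\|^2.$$

We have $B(1-P)=\gamma\eta(1-P)$ and $BP=-(1-\gamma)\eta P$. Also $\eta\gamma^2\eta\le\tilde\gamma$ and $\eta(1-\gamma)^2\eta\le1-\tilde\gamma$. Thus (25) gives $\|B|\tilde h|^{1/2}\|_*\le C\omega$, and the same argument applies to $Q$. For the commutator,

$$\|[P,f]\,|\tilde h|^{1/2}\|_*^2=\tfrac12\varepsilon^3\,\mathrm{Tr}\big(P[f,[\tilde h,f]]\big)\le C\varepsilon^2.$$

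In every case $\|O\Omega^{1/2}\|_*\le C\omega$.

Next let $\sqrt\varepsilon\le\delta\le1$ and $b=g/(\xi^2-V-i\delta)$. Since $|\nabla V|\ge c$, the coarea formula gives $\|\partial^\alpha b\|_2\le C\delta^{-1/2-|\alpha|}$. Moreover

$$(\tilde h-i\delta)(be_\xi)=ge_\xi-(2i\varepsilon\,\xi\cdot\nabla b+\varepsilon^2\Delta b)e_\xi.$$

For $\varphi=ge_\xi$ this yields

$$\|(\tilde h-i\delta)^{-1}\varphi\|\le C\delta^{-1/2}(1+\varepsilon\delta^{-2}+\varepsilon^2\delta^{-3})\le C\delta^{-1/2}.$$

The same bound holds for $\varphi=g(p)d_y$. In that case take $b(\xi)=g(\xi)/(\xi^2-V(y)-i\delta)$. The error term is $(V-V(y))b(p)d_y$, whose norm is at most $C\varepsilon\|\nabla b\|_2\le C\varepsilon\delta^{-3/2}$.

Since $\omega\le\sqrt\varepsilon$,

$$\Omega^{-1}\le\frac{\sqrt\varepsilon}\omega(|\tilde h|+\sqrt\varepsilon)^{-1}\le C\frac{\sqrt\varepsilon}\omega\Big(1+\int_{\sqrt\varepsilon}^1\frac{d\delta}{\tilde h^2+\delta^2}\Big).$$

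Hence $\|\Omega^{-1/2}\varphi\|^2\le C\omega^{-1}\sqrt\varepsilon\,|\ln\varepsilon|$. Insert $\Omega^{1/2}\Omega^{-1/2}$ after $O$ and apply Cauchy–Schwarz. Both integrals are at most $C\omega\sqrt\varepsilon\,|\ln\varepsilon|\le C\varepsilon^{26/25}$. ∎

Below we apply (d) to two fixed functions with values in $[0,1]$. The function $F_1$ equals $1$ on $[-\max V,\frac14]$ and vanishes above $\frac12$. The function $F_2$ equals $1$ on $[-\max V,-c]$, for a small $c$, and vanishes above $0$.

### D. Momentum space

Let $f$ be a component of $y(\Theta_{1/2}-\Theta_1)$, so that $\eta f=f$. Put $\tilde n=\langle e_\xi,\gamma e_\xi\rangle$ and $\tilde J=\mathrm{Im}\langle e_\xi,\gamma fe_\xi\rangle$. We show that $\int\tilde J^2/\tilde n\,d\xi\le C\varepsilon^{26/25}$.

For $|\xi|>\Lambda$, use $\tilde J^2/\tilde n\le\|\tilde\gamma^{1/2}fe_\xi\|^2$. By (d), $\|F_1(\tilde h)fe_\xi\|\le C\varepsilon/(1+\xi^2)$ there. Also $(1-F_1(\tilde h))^2\le4\tilde h_+$. By (25), this region contributes at most $C\omega^2$.

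For $|\xi|\le\Lambda$, the identity $\gamma f=Bf+\eta Pf$ gives

$$\tilde J=\mathrm{Im}\langle e_\xi,Bfe_\xi\rangle+\frac1{2i}\langle e_\xi,\eta[P,f]\eta\,e_\xi\rangle.$$

By the Lemma, $\int_{|\xi|\le\Lambda}\tilde J^2\le C\varepsilon^{26/25}$.

To bound the denominator, take a smooth $g$ supported in $2/L\le|y|\le4/L$ with $\int g=1$. There $\xi^2-V\le-1$, so (d) for $F_2$ gives $\|(1-P)ge_\xi\|\le C\varepsilon$. Hence

$$\langle e_\xi,\gamma ge_\xi\rangle=1+O(\varepsilon)+\langle e_\xi,Bge_\xi\rangle.$$

By the Lemma, this has modulus at least $\frac12$ outside a set of measure $C\varepsilon^{26/25}$. Off that set, Cauchy–Schwarz gives $\tilde n\ge(4\|g\|_2^2)^{-1}$. On it, $\tilde J^2/\tilde n\le\|f\|_2^2$. This proves the asserted bound.

Restoring units and using $\varepsilon\ge cs$,

$$\mathcal I\big(x(\Theta_{s/2}-\Theta_s)\big)\le Cs^2\varepsilon^{-3}\varepsilon^{26/25}\le Cs^{1/25}. \tag{26}$$

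For $r\le1/L_1$, sum the square roots of (26) over $s=r,r/2,\dots$ while $s\ge L_1/Z$. The remainder is $x(1-\Theta_{s'})$ with $s'\le\min(r,L_1/Z)$, and (3) bounds its $\mathcal I$ by $16Zs'^2\le Cr$. The part of $x$ outside the radius $1/L_1$ contributes $O(1)$, by (3), (14) and (21). This proves the first estimate in (6) and also $ZI_k\le C$.

Splitting $x=x(1-\Theta_r)+x\Theta_r$ and using (3), (14) and (21) once more,

$$\int_{|k|>K}\frac{|\nabla n|^2}n\le Cr^{1/25}+\frac C{K^2}\int_{|x|>r}(\rho+|x|^2T)\le Cr^{1/25}+CK^{-2}r^{-7}.$$

The choice $r=K^{-1/4}$ gives the second estimate in (6). Splitting $e_k$ with the same cutoff and using $\gamma\le1$ gives $\int_{|k|<K}n\le CK^3r^3+Cr^{-3}$. The choice $r=K^{-1/2}$ gives the third.

Finally, take $s=1/L_1$. The lower bound on $\tilde n$ shows that $n\ge c$ on half of a ball of radius $\asymp1$ about the origin. Hardy's inequality then gives $ZI_k\ge\int n/k^2\ge c$.

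### E. Position space

On $\mathcal A$, the scaled density is $\tilde\rho=\langle d_y,\tilde\gamma d_y\rangle$, and $\varepsilon|\partial_l\tilde\rho|=2|\mathrm{Im}\langle d_y,\tilde\gamma p_ld_y\rangle|$. Take $\zeta,\zeta_1\in C_c^\infty$ with values in $[0,1]$, such that $\zeta=1$ for $|\xi|\le\Lambda$ and $\zeta_1=1$ on $\operatorname{supp}\zeta$. Split $p_l=f+(p_l-f)$ with $f=p_l\zeta(p)$.

By (d), $\|F_1(\tilde h)(p_l-f)d_y\|\le C\varepsilon$. Also $(1-F_1(\tilde h))\,p^2\,(1-F_1(\tilde h))\le C\tilde h_+$. Therefore (25) gives

$$\int_{\mathcal A}\frac{|\langle d_y,\tilde\gamma(p_l-f)d_y\rangle|^2}{\tilde\rho}\,dy\le\int_{\mathcal A}\|\tilde\gamma^{1/2}(p_l-f)d_y\|^2dy\le C\omega^2.$$

By (d) again, $\|P(1-\zeta_1(p))d_y\|\le C\varepsilon$. Thus

$$\mathrm{Im}\langle d_y,\tilde\gamma fd_y\rangle=\mathrm{Im}\langle d_y,Qfd_y\rangle+\frac1{2i}\langle d_y,\zeta_1(p)[P,f]\zeta_1(p)d_y\rangle+O(\varepsilon).$$

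By the Lemma, the square of this has integral at most $C\varepsilon^{26/25}$ over $\mathcal A$.

For the denominator, take $g$ supported in a small ball about $\xi=0$, normalized by $\langle d_y,g(p)d_y\rangle=1$. Since $V\ge c$ on $\mathcal A$, (d) for $F_1$ and $F_2$ gives

$$\langle d_y,\tilde\gamma g(p)d_y\rangle=1+O(\varepsilon)+\langle d_y,Qg(p)d_y\rangle.$$

So $\tilde\rho\ge c$ outside a set of measure $C\varepsilon^{26/25}$. On that set, $|\langle d_y,\tilde\gamma fd_y\rangle|^2/\tilde\rho\le\|fd_y\|^2\le C$.

Restoring units and using $\varepsilon\ge c(Zs)^{-1/2}$,

$$\int_{s/2<|x|<2s}\frac{|\nabla\rho|^2}\rho\le Cs^{-2}\varepsilon^{-5}\varepsilon^{26/25}\le CZ^2(Zs)^{-1/50}.$$

By (3), (14) and (24), the region $|x|>1/L_1$ contributes $O(1)$ and the region $|x|<L_1/Z$ contributes $O(Z^2)$. Summing over dyadic $s$ proves (7) and $ZI_r\le CZ^2$.

For $s=L_1/Z$, the lower bound on $\tilde\rho$ gives $\rho\ge cZ^3$ on half of the annulus. Hardy's inequality yields $ZI_r\ge\int\rho/|x|^2\ge cZ^2$. The theorem is proved. ∎

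## IV. Summary and Conclusions

For the exact ground state of every neutral atom, $I_k\asymp1/Z$ and $I_r\asymp Z$. This closes the gap, of a factor at least $Z^{2/3}$, between the general upper and lower bounds on $I_k$. It also shows that $ZI_k$ and $I_T$ stay between universal positive constants, as the radius and the ionization energy do. The momentum-space measure is generated by a bounded number of slow outer electrons, and the position-space measure by the innermost shells. This accounts for the contrast between the two found numerically in [3].

The theorem does not determine the phase of the oscillations within a period, so it gives no value for a Pearson coefficient. The small exponents in (6) and (7) have not been optimized.
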